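\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title{Linear Loop Synthesis: Fewest Variables and Strongest Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
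Hitarth, Kenison, Kov\'acs and Varonka showed how to decide whether a quadratic equation is an invariant of some rational affine loop with an infinite orbit, and how to construct such a loop. We strengthen this result in three ways.

First, we characterise the quadratic equations that admit a \emph{linear} loop without additional variables, over the rationals and over the integers. In three or more variables, such a loop exists as soon as the equation has infinitely many solutions. Second, we construct loops whose orbit is Zariski dense in the given quadric. The number of variables used is exactly optimal, except for central quadrics with an anisotropic form, where it is optimal up to a constant factor. Third, we leave degree two and decide, for an arbitrary system of polynomial equations, whether it is the strongest invariant of a rational linear loop. This settles the strong synthesis problem over the rationals.
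\end{abstract}

\section{Introduction}

A linear loop repeatedly multiplies a vector of program variables by a fixed matrix. Its body contains no non-linear arithmetic, and yet its variables often obey non-linear identities.

\paragraph{Loop Invariants.}
A polynomial invariant is an equation that holds in every reachable state. Taken together, these equations define the Zariski closure of the orbit, which is called the strongest algebraic invariant. For a linear loop it can be computed~\cite{AKSV}.

\paragraph{Loop Synthesis.}
In synthesis the equations are given and the loop is sought. Hitarth et al.~\cite[Theorem~5.4]{HKKV} decide whether a quadratic equation in $d$ variables is satisfied by a rational \emph{affine} loop with an infinite orbit, and construct one if so. In general, making their loop linear costs one more variable. They ask which quadratic equations admit linear loops with $d$ variables, how many variables other equations can require, and what can be done in higher degree.

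An infinite orbit is a weak guarantee, since it may lie on a single curve inside the quadric. The \emph{strong} synthesis problem of Ait El Manssour et al.~\cite{AKSV} asks for a loop whose orbit closure is exactly the given variety. It is decidable for loops with algebraic entries~\cite{AKSVW}, and was left open for rational loops.

\paragraph{Our Contributions.}
\begin{enumerate}
\item We decide whether a quadratic equation admits a non-trivial \emph{linear} loop with $d$ variables, over $\QQ$ or over $\ZZ$, and synthesise one (Theorem~\ref{thm:linear}). For $d\ge3$ the only condition is that there are infinitely many solutions. For $d=2$ we list the exceptions.
\item We synthesise a loop that is dense in any absolutely irreducible quadric with a smooth rational point (Theorem~\ref{thm:dense}). If the quadratic part has rank $r$, the least possible number of variables is
\[ d+\lceil r/2\rceil-1,\quad\text{or}\quad d+\lceil r/2\rceil-2\ \text{ for a cone}.\]
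The only exceptions are central quadrics with an anisotropic form of rank $r\ge3$. For them we prove only that the minimum lies between $d+\lceil r/2\rceil-1$ and $d+3r-4$, and that it is at least $d+2r-4$ for definite forms.
\item Strong synthesis over $\QQ$ is decidable for arbitrary systems of polynomial equations (Theorem~\ref{thm:strong}). Hence the original problem of~\cite{HKKV} is decidable for polynomials in two variables of any degree (Corollary~\ref{cor:curves}).
\end{enumerate}

\paragraph{Paper Outline.}
Section~\ref{sec:prelim} fixes terminology and relates loops to algebraic tori. Sections~\ref{sec:linear}, \ref{sec:dense} and~\ref{sec:strong} prove the three results in turn. Section~\ref{sec:concl} reviews earlier work, shows that no bound on the number of loop variables depends on $d$ alone, and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic Equations}
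We write a quadratic polynomial with rational coefficients as
\[P(\bm x)=Q(\bm x)+L(\bm x)-c,\qquad \bm x=(x_1,\dots,x_d),\quad d\ge2,\]
where $Q\ne0$ is a quadratic form of rank $r$ and $L$ is a linear form. Let $X\subseteq\CC^d$ be its zero set, and put $X(R)=X\cap R^d$ for $R\in\{\ZZ,\QQ\}$. A point of $X$ is \emph{smooth} if the gradient of $P$ does not vanish there. A \emph{smooth conic} is an absolutely irreducible plane curve of degree two. The kernel of the matrix of $Q$ is denoted by $\rad Q$. A rational form is \emph{isotropic} if it has a non-zero rational zero, and \emph{anisotropic} otherwise.

Isotropy and the existence of rational or smooth rational points on $X$ are decidable by the Hasse--Minkowski theorem~\cite{Serre}. Whether $X(\ZZ)\neq\emptyset$ is decidable by a theorem of Grunewald and Segal~\cite{GS}.

\subsection{Loops and Loop Synthesis}
\begin{definition}
The \emph{affine loop} $\langle M,\bm s,\bm t\rangle$ is the program
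\[\bm x\leftarrow\bm s;\quad\textbf{while }\star\textbf{ do }\bm x\leftarrow M\bm x+\bm t .\]
If $\bm t=\bm0$, it is the \emph{linear loop} $\langle M,\bm s\rangle$. It is a loop \emph{over $R$} if all entries lie in $R$; by default $R=\QQ$. Its \emph{orbit} is the set of its states $\bm x(n)$, $n\ge0$, and it is \emph{non-trivial} if the orbit is infinite. A loop with $N\ge d$ variables is \emph{dense in} $V\subseteq\CC^d$ if $V$ is the Zariski closure of the projection of the orbit to the first $d$ coordinates.
\end{definition}

Affine loops in $\bm x$ correspond to linear loops in $(x_0,\bm x)$ whose orbit lies in the hyperplane $x_0=1$.

\begin{problem}[Weak and Strong Synthesis]\label{prob}
Given rational polynomials with zero set $V\subseteq\CC^d$, find a loop with $d$ variables that is non-trivial and has its orbit in $V$ (\emph{weak synthesis}), or that is dense in $V$ (\emph{strong synthesis}), or report that none exists.
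\end{problem}

\subsection{Loops and Tori}
A \emph{$\QQ$-torus} is a connected algebraic matrix group, defined over $\QQ$, that is diagonalisable over $\CC$. We use the following standard facts~\cite{Borel}. A closed group of diagonal matrices is the common kernel of the characters that are trivial on it. The rational points of a connected linear algebraic $\QQ$-group are Zariski dense. For invertible $M$, the closure of $\{M^n:n\ge0\}$ in $\GL_d$ is a group.

\begin{lemma}\label{lem:generic}
Let $T\subseteq\GL_d$ be a $\QQ$-torus, and let $g\in\GL_d(\QQ)$ be diagonalisable over $\CC$ and commute with $T$. One can compute $t\in T(\QQ)$ such that the Zariski closure of the group generated by $gt$ contains $T$.
\end{lemma}
\begin{proof}
Diagonalise $g$ and $T$ simultaneously over a Galois number field $K$. Let $\eta_1,\dots,\eta_k$ be a basis of the cocharacters of $T$. Choose distinct primes $\ell_1,\dots,\ell_k$ that split completely in $K$ and above which the eigenvalues of $g$ are units. Fix a prime $\mathfrak l_i$ above each $\ell_i$. Choose $\pi_i\in K$ with valuation $1$ at $\mathfrak l_i$ and valuation $0$ at all other primes above $\ell_1\cdots\ell_k$. Then
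\[t=\prod_{i=1}^k\ \prod_{\sigma\in\operatorname{Gal}(K/\QQ)}\sigma\bigl(\eta_i(\pi_i)\bigr)\]
lies in $T(\QQ)$. For a character $\chi$ of the diagonal group, $\chi(gt)$ has valuation $\langle\chi,\eta_i\rangle$ at $\mathfrak l_i$. So if $\chi(gt)=1$, then $\chi$ is trivial on $T$.
\end{proof}

The next two lemmas pass from tori to loops and back.

\begin{lemma}\label{lem:toloop}
Let $T$ be a $\QQ$-torus and $\varphi\colon T\to\CC^d$ a morphism over $\QQ$. Suppose that its coordinates are linearly independent and lie in the complex span of $N$ characters. Then one can compute a linear loop with at most $N$ variables that is dense in $\overline{\varphi(T)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generic}, some $t\in T(\QQ)$ has Zariski-dense powers. The functions $u\mapsto\varphi_i(t^nu)$, $n\geq0$, span a $\QQ$-space of dimension at most $N$. Extend $\varphi_1,\dots,\varphi_d$ to a basis $\bm f$ of this space. Then $\bm f(tu)=M\bm f(u)$ for a rational matrix $M$, and the loop $\langle M,\bm f(1)\rangle$ has states $\bm f(t^n)$.
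\end{proof}

\begin{lemma}\label{lem:totorus}
After finitely many initial states, the states of an affine loop with $N$ variables split into finitely many subsequences of the form
\[n\mapsto\sum_{a\in A}t(n)^a\,\bm w_a\qquad(n\ge1).\]
Here $\bm w_a\in\CC^N$, $0\in A\subset\ZZ^k$, $|A|\le N+1$, and $t(n)=(n,\gamma_2^n,\dots,\gamma_k^n)$ is Zariski dense in $(\CC^*)^k$. For a linear loop one can take $|A|\le N$, dropping the requirement $0\in A$.
\end{lemma}
\begin{proof}
In the affine case, first add the constant variable $x_0=1$. Choose $e\ge1$ such that the non-zero eigenvalues of $M^e$ generate a torsion-free group, and let $\gamma_2,\dots,\gamma_k$ be a basis of that group. By the Jordan form, along each residue class modulo $e$ the states are eventually combinations of the sequences $n^j\lambda^n$. Here $\lambda\neq0$ is an eigenvalue of $M^e$ and $j$ is less than its multiplicity. These sequences are monomials in $t(n)$. Density holds because distinct sequences $n^j\lambda^n$ are linearly independent.
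\end{proof}

\section{Quadratic Equations: Linear Loops}\label{sec:linear}

Call $P$ \emph{exceptional} if $d=2$ and $X$ is a smooth conic that is neither centred at the origin ($L=0$) nor a parabola through the origin ($r=1$ and $c=0$).

\begin{theorem}[Linear Loops for Quadratic Equations]\label{thm:linear}
Let $R\in\{\ZZ,\QQ\}$. A non-trivial linear loop over $R$ with $d$ variables satisfying $P=0$ exists if and only if $X(R)$ is infinite and $P$ is not exceptional. A non-trivial affine loop exists if and only if $X(R)$ is infinite. These conditions are decidable, and the loops can be computed.
\end{theorem}

The idea is that an affine map of a plane that misses the origin is the restriction of a linear map. We therefore look for a suitable plane section of $X$.

\subsection{Plane Sections}
Let $\bm p\in X(R)$. A two-dimensional rational subspace $U$ is \emph{good} at $\bm p$ if $X\cap(\bm p+U)$ is a smooth conic and, when $R=\ZZ$, the form $Q|_U$ is either degenerate, or indefinite and anisotropic.

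\begin{lemma}\label{lem:conic}
If $U$ is good at $\bm p$, then some non-trivial affine loop over $R$ has its orbit in $X\cap(\bm p+U)$. The loop can be taken linear if $\bm p\notin U$, or if the conic has centre $\bm0$.
\end{lemma}
\begin{proof}
We first find a rational affine automorphism $\phi$ of $\bm p+U$ that preserves the conic and has no periodic point on it. If $Q|_U$ is degenerate, the conic is $y=x^2$ in suitable rational coordinates, and we take $\phi(x,y)=(x+1,\,y+2x+1)$. Otherwise it is $x^2-\delta y^2=\gamma$ with $\delta\in\ZZ\setminus\{0\}$ and $\gamma\neq0$. We then take a matrix of infinite order
\[\phi=\begin{pmatrix}\alpha&\delta\beta\\ \beta&\alpha\end{pmatrix},\qquad\alpha^2-\delta\beta^2=1 .\]
A rational one exists by Lemma~\ref{lem:generic}. If $R=\ZZ$, then $\delta$ is a positive non-square, and Pell's equation gives an integral one. Thus for $R=\ZZ$ the linear part of $\phi$ always has determinant $1$ and integer trace.

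If $\bm p\notin U$, then $\phi$ extends to a linear automorphism of $\QQ\bm p\oplus U$. If the conic has centre $\bm0$, then $\phi$ is already linear on $U$. In both cases extend by the identity on a complement to obtain $M\in\GL_d(\QQ)$. For $R=\QQ$ the loop $\langle M,\bm p\rangle$ is as required.

For $R=\ZZ$, the matrix $M$ has determinant $1$ and an integral characteristic polynomial. So it is an automorphism of the lattice $\ZZ[M]\ZZ^d$, and permutes the finitely many sublattices of any given index. Hence some power $M^j$, $j\ge1$, preserves $\ZZ^d$, and we take $\langle M^j,\bm p\rangle$.

For an affine loop in the remaining case, apply this construction to $(1,\bm p)$ and $\{0\}\times U$ in $\QQ^{d+1}$.
\end{proof}

For $\bm p\in X$ write $P(\bm p+\bm v)=Q(\bm v)+L_{\bm p}(\bm v)$, with $L_{\bm p}$ linear.

\begin{lemma}\label{lem:planes}
Let $\bm p\in X(R)$.
\begin{enumerate}
\item[(a)] If $Q$ is isotropic on $\ker L_{\bm p}$, then $X$ contains a line, and a non-trivial linear loop over $R$ satisfies $P=0$.
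\item[(b)] Otherwise, $X(R)$ is finite in each of the following cases: $L_{\bm p}=0$; $R=\ZZ$ and $Q$ is definite; $R=\ZZ$, $d=r=2$ and $Q$ is isotropic. In all other cases there is a good $U$. If moreover $d\ge3$ and $\bm p\notin\rad Q$, there is a good $U$ with $\bm p\notin U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an integer vector $\bm u\ne\bm0$ with $Q(\bm u)=L_{\bm p}(\bm u)=0$. The line $\bm p+\CC\bm u$ lies in $X$. If it contains the origin, use $\langle 2I,\bm u\rangle$. Otherwise take an integer linear form $f$ with $f(\bm u)=0\neq f(\bm p)$. The loop that starts at $\bm p$ and has update $\bm x\mapsto\bm x+f(\bm x)\bm u$ has states $\bm p+nf(\bm p)\bm u$.

(b) If $L_{\bm p}=0$, then $Q$ is anisotropic and $X(\QQ)=\{\bm p\}$. Assume $L_{\bm p}\neq0$. If $U\not\subseteq\ker L_{\bm p}$, the section has an equation $ay^2+bxy+b'x^2+x=0$, where $x=L_{\bm p}$ and $a\ne0$ by anisotropy. The homogenised equation has determinant $-a/4$, so the section is a smooth conic. For $R=\QQ$ a generic $U$ therefore has all the required properties.

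Let $R=\ZZ$. If $Q$ is definite, the real points of $X$ are bounded. If $d=r=2$ and $Q$ is isotropic, the equation becomes $f_1f_2=\gamma\ne0$ for affine functions $f_i$ with integer coefficients and independent linear parts. In both cases $X(\ZZ)$ is finite. In the other cases with $d=2$, the space $U=\QQ^2$ is good. So let $d\ge3$.

Suppose that $\bm0\ne\bm u\in\rad Q$ is rational. Then $L_{\bm p}(\bm u)\ne0$ by anisotropy, and $\rad Q$ is spanned by $\bm u$. Let $U$ be spanned by $\bm u$ and a rational vector outside the span of $\bm u$ and $\bm p$. This $U$ is good, and it contains $\bm p$ only if $\bm p\in\rad Q$.

Finally, let $Q$ be non-degenerate and indefinite. It has an indefinite real plane. It also has an anisotropic plane over $\QQ_3$. This is clear if $Q$ is anisotropic over $\QQ_3$. Otherwise $Q$ contains the orthogonal sum of a hyperbolic plane and some $\langle a\rangle$, and hence contains $\langle a,b\rangle$ with $-ab$ a non-square. Both properties are open conditions on a basis of the plane. By weak approximation, the rational planes that have both are Zariski dense. So one of them satisfies $U\not\subseteq\ker L_{\bm p}$ and, if $\bm p\ne\bm0$, also $\bm p\notin U$.
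\end{proof}

\subsection{The Procedure}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Decide whether $X(R)$ is empty, and if it is not, find $\bm p\in X(R)$. Lemmas~\ref{lem:conic} and~\ref{lem:planes} then either show that $X(R)$ is finite or give a non-trivial affine loop. In case~(a) the loop is linear and $P$ is not exceptional. It remains to treat linear loops in case~(b) with $X(R)$ infinite.

Let $d\ge3$. The space $\rad Q$ has dimension at most one, and $L$ agrees with $L_{\bm p}$ on it. So $P$ is injective on $\rad Q$, and we may replace $\bm p$ by a point of $X(R)$ outside $\rad Q$. The two lemmas now give a linear loop.

Let $d=2$, so that $X$ is a smooth conic. If $L=0$, Lemma~\ref{lem:conic} gives a linear loop. If $r=1$ and $c=0$, then $X$ is $y=x^2$ in suitable \emph{linear} coordinates. Start at a non-zero point of $X(R)$ and use $(x,y)\mapsto(bx,b^2y)$. This map is integral in the original coordinates when $b-1>0$ is sufficiently divisible.

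Finally, let $P$ be exceptional, and suppose that a non-trivial loop $\langle M,\bm s\rangle$ satisfies it. The orbit is dense in $X$ and no line contains infinitely many of its points. So $M$ is invertible and $P\circ M=\kappa P$ for a constant $\kappa\neq0$.

If $r=2$, then $M$ fixes the centre $\bm o\ne\bm0$, and $P(\bm o)\ne0$ forces $\kappa=1$. So $M^2$ lies in the torus $\SO(Q)$ and has eigenvalue $1$, whence $M^2=I$. If $r=1$, then $c\ne0$ forces $\kappa=1$. Write $Q=af^2$, where $f$ and $L$ are independent linear forms. Then $L\circ M=L$ and $f\circ M=\pm f$, so again $M^2=I$. In both cases the orbit is finite, a contradiction.
\end{proof}

\begin{example}
The circle $x^2+y^2-3x-y=0$, for which an affine loop is built in~\cite{HKKV}, is exceptional. No non-trivial linear loop with two variables satisfies it. The equation $(x-1)^2+y^2=0$ has no non-trivial affine loop at all. So the criterion ``there is a non-zero rational solution'' in \cite[Corollary~5.5]{HKKV} has to be replaced by ``there are infinitely many''.
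\end{example}

\section{Quadratic Equations: Dense Loops}\label{sec:dense}

We now ask for a loop whose first $d$ variables satisfy no equations other than the consequences of $P=0$. Additional variables are allowed, and we minimise their number. In this section $P$ is absolutely irreducible; otherwise $X$ is a union of hyperplanes. A rational affine change of coordinates brings the equation into one of the forms
\[
\begin{array}{lll}
\text{cone:}& q(x_1,\dots,x_r)=0,& r\ge3,\\
\text{central:}& q(x_1,\dots,x_r)=c\neq0,& r\ge2,\\
\text{parabolic:}& q(x_1,\dots,x_r)=x_{r+1},& r\ge1,
\end{array}
\]
with $q$ non-degenerate. Put $\varepsilon=1$ for a cone and $\varepsilon=0$ otherwise. Let $\nu(P)$ be the least number of variables of an affine loop that is dense in $X$. It is unchanged by the change of coordinates.

\begin{theorem}[Dense Loops for Quadratic Equations]\label{thm:dense}
An affine loop dense in $X$ exists if and only if $X$ has a smooth rational point. Suppose that it has one.
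\begin{enumerate}
\item Unless $P$ is central with $q$ anisotropic and $r\ge3$,
\[\nu(P)=d+\lceil r/2\rceil-1-\varepsilon .\]
\item In the remaining case, $d+\lceil r/2\rceil-1\le\nu(P)\le d+3r-4$. If $q$ is definite, then also $\nu(P)\ge d+2r-4$.
\end{enumerate}
Loops meeting the upper bounds can be computed, and they are linear if $L=0$.
\end{theorem}

By Meyer's theorem~\cite{Serre}, the second case occurs only if $q$ is definite or $r\in\{3,4\}$. A dense loop clearly requires a smooth rational point. The rest of the theorem follows from Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:definite}.

\subsection{Constructions}
\begin{proposition}\label{prop:upper}
The upper bounds of Theorem~\ref{thm:dense} are met by computable loops that are linear in the above coordinates.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:toloop}, it suffices to map a $\QQ$-torus dominantly to $X$ and count characters. Each variable that does not occur in the equation gets its own factor $\CC^*$ and costs one character.

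Consider a non-degenerate binary form $a(y^2-\delta z^2)$. The set where it does not vanish is the two-dimensional $\QQ$-torus with characters $\chi_\pm=y\pm\sqrt\delta\,z$. On it, $y$ and $z$ are combinations of $\chi_+$ and $\chi_-$, while the form is $a\chi_+\chi_-$. Likewise, on $\CC^*$ the form $az^2$ is a multiple of one character. Now diagonalise any non-degenerate form in $j$ variables and pair up the variables. We obtain a $\QQ$-torus, dense in $\CC^j$, on which the coordinates need $j$ characters and the form needs $\lceil j/2\rceil$ characters.

\emph{Parabolic equations.} Put $x_{r+1}=q(x_1,\dots,x_r)$. This uses $d-1+\lceil r/2\rceil$ characters.

\emph{Cones, and central equations with $q$ isotropic.} A cone with a smooth rational point has $q$ isotropic. So in both cases we may write $q=x_1x_2+q'(x_3,\dots,x_r)$. Let $x_1$ range over $\CC^*$ and put $x_2=(c-q')/x_1$, with $c=0$ for a cone. The variable $x_2$ needs $\lceil r/2\rceil-\varepsilon$ characters and the other variables need $d-1$.

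\emph{Central equations with $q$ anisotropic.} If $r=2$, the conic $q=c$ is an orbit of the torus $\SO(q)$, and $d$ characters suffice. Let $r\ge3$ and $q=\sum a_ix_i^2$. Projection from a smooth rational point shows that rational points are dense. So we can choose a rational solution $\bm v$ of $q=c$ with no zero coordinate. Let $T_i=\SO(a_ix_i^2+a_{i+1}x_{i+1}^2)$ act on the coordinates $i$ and $i+1$, and define
\[\varphi\colon T_1\times\dots\times T_{r-1}\to\{q=c\},\qquad\varphi(t)=(t_2t_4\cdots)(t_1t_3\cdots)\,\bm v .\]
The image of its differential at the identity is spanned by the $r-1$ independent vectors $a_{i+1}v_{i+1}\bm e_i-a_iv_i\bm e_{i+1}$. So $\varphi$ is dominant.

After the odd factors have acted, each coordinate involves at most two characters. So each pair of coordinates moved by an even factor involves at most eight. If $r$ is even, there are $(r-2)/2$ such pairs, and $x_1$ and $x_r$ involve two characters each. If $r$ is odd, there are $(r-1)/2$ pairs, the last involves only six characters, and $x_1$ involves two. In both cases the total is at most $4r-4$. Adding the $d-r$ free variables gives $d+3r-4$.
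\end{proof}

\begin{example}
For $xy+z^2=1$ the construction gives $x=2^n$, $z=3^n$ and $y=2^{-n}-(9/2)^n$. The corresponding loop is
\[(x,y,z,w)\leftarrow(1,0,1,1);\quad\textbf{while }\star\textbf{ do }(x,y,z,w)\leftarrow(2x,\ \tfrac92y-4w,\ 3z,\ \tfrac12w).\]
By the next subsection, no affine loop with three variables is dense in this quadric.
\end{example}

\subsection{Lower Bounds}
Differentiating the invariant along a torus gives a map into the space of linear relations among the exponents. We show that the fibres of this map are small, because they can escape to infinity only along totally isotropic subspaces. It follows that there are many relations, and hence many exponents.

Let $E$ be a complex space of dimension $\rho$, with a norm and a non-degenerate symmetric bilinear form $\beta$. Consider a Laurent polynomial map $\bm y(t)=\sum_{a\in A}t^a\bm v_a$ from $(\CC^*)^k$ to $E$.

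\begin{lemma}\label{lem:infinity}
Let $Z\subseteq(\CC^*)^k$ be a subvariety with the following property.
\begin{enumerate}
\item[$(*)$] For each $a\in A$, the monomial $t^a$ is bounded along every sequence in $Z$ on which $\|\bm y\|\to\infty$ and $\beta(\bm v_a,\bm y)/\|\bm y\|$ has a non-zero limit.
\end{enumerate}
Then $Y=\overline{\bm y(Z)}$ has dimension at most $\lfloor\rho/2\rfloor$. If a linear form $f$ has no zero on $Y$, then $\dim Y$ is at most the largest dimension of a totally isotropic subspace of $\ker f$.
\end{lemma}
\begin{proof}
Assume $\dim Y\ge1$. The points at infinity of the projective closure of $Y$ form a projective set of dimension $\dim Y-1$. Since $\bm y(Z)$ is constructible, its Zariski and Euclidean closures in projective space agree. So each point at infinity is represented by a limit $\bm u$ of $\bm y/\|\bm y\|$ along a sequence in $Z$ with $\|\bm y\|\to\infty$.

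Let $W$ be the span of those $\bm v_a$ with $\beta(\bm v_a,\bm u)=0$. By $(*)$, the coefficients $t^a$ of all other $\bm v_a$ stay bounded. Hence $\bm y$ stays at bounded distance from $W$, and $\bm u\in W$. By definition also $\bm u\in W^\perp$. There are finitely many possible $W$, and each $W\cap W^\perp$ is totally isotropic. This proves the first claim.

The hyperplane $f=0$ meets the projective closure of $Y$ in dimension at least $\dim Y-1$. If $f$ has no zero on $Y$, this intersection lies at infinity. It is therefore covered by the projectivisations of the spaces $W\cap W^\perp\cap\ker f$, which proves the second claim.
\end{proof}

For the rest of this section, fix an affine loop with $N$ variables that is dense in $X$. As $X$ is irreducible, one of the subsequences in Lemma~\ref{lem:totorus} is dense in $X$. We obtain a dominant Laurent polynomial map $\varphi\colon(\CC^*)^k\to X$ with exponent set $A\ni0$ and $|A|\le N+1$. Such a map factors through $t\mapsto(t^a)_{a\in A}$, whose image has dimension $\rk A$, the dimension of the span of $A$. So $\rk A\ge d-1$.

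\begin{proposition}\label{prop:lower}
We have $N\ge d+\lceil r/2\rceil-1-\varepsilon$.
\end{proposition}
\begin{proof}
Introduce a new torus coordinate $t_0$ and pass to $t_0\cdot(1,\varphi)$. This map dominates the hypersurface in $\CC^{d+1}$ defined by the homogenised equation. Its exponent set $\tilde A=\{1\}\times A$ has rank at least $d$. Its coordinate $x_0$ is the monomial $t^{o}$, where $o=(1,0)\in\tilde A$. Put
\[\Lambda=\Bigl\{\mu\in\CC^{\tilde A}:\sum_a\mu_a\,a=0\Bigr\},\qquad m=\dim\Lambda\le N+1-d .\]
It suffices to prove $m\ge\lceil r/2\rceil-\varepsilon$.

The homogenised form is $q$, $q-cx_0^2$ or $q-x_0x_{r+1}$. Let $E$ be the space of the variables that occur in it, so that $\rho$ is $r$, $r+1$ or $r+2$ respectively. Let $\beta$ be its bilinear form. Projecting to $E$ gives a map $\bm y(t)=\sum_{a\in\tilde A}t^a\bm v_a$ whose image is dense in the quadric $\beta(\bm y,\bm y)=0$, of dimension $\rho-1$. Apply the derivations $t_i\,\partial/\partial t_i$ to the identity $\beta(\bm y,\bm y)=0$. We find that
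\[\mu(t):=\bigl(t^a\,\beta(\bm v_a,\bm y(t))\bigr)_{a\in\tilde A}\ \in\ \Lambda .\]
On a fibre $Z$ of $\mu$, each product $t^a\beta(\bm v_a,\bm y)$ is constant, so $(*)$ holds. The image of $(\mu,\bm y)$ has dimension at least $\rho-1$, and its fibres over $\Lambda$ are the sets $\bm y(Z)$. So for a general point of the image of $\mu$, the fibre $Z$ satisfies
\begin{equation}\label{eq:fibre}
\dim\overline{\bm y(Z)}\ \ge\ \rho-1-m .
\end{equation}
Lemma~\ref{lem:infinity} now gives $m\ge\lceil\rho/2\rceil-1$. This is the claim for cones and for parabolic equations.

In the central case, $x_0(\bm y)=t^o$ gives $x_0(\bm v_o)=1$, so $\bm v_o\neq\bm0$. Hence $\beta(\bm v_o,\cdot)$ does not vanish identically on the quadric, and $\mu_o\ne0$ on a general fibre $Z$. The equation $x_0(\bm y)\,\beta(\bm v_o,\bm y)=\mu_o$ holds on $\overline{\bm y(Z)}$, so $x_0$ has no zero there. On $\ker x_0$ the form is $q$, whose totally isotropic subspaces have dimension at most $\lfloor r/2\rfloor$. Lemma~\ref{lem:infinity} and~\eqref{eq:fibre} give $r-m\le\lfloor r/2\rfloor$, as required.
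\end{proof}

\begin{proposition}\label{prop:definite}
If $P$ is central and $q$ is definite, then $N\ge d+2r-4$.
\end{proposition}
\begin{proof}
Let $E=\CC^r$, with the bilinear form $\beta$ of $q$. Write the first $r$ coordinates of $\varphi$ as $\bm y(t)=\sum_{a\in B}t^a\bm v_a$, where $B\subseteq A$ and all $\bm v_a\neq\bm0$.

We first show that $B=-B$. Each monomial $t(n)^a$ is a sequence $n^j\lambda^n$. Give it the weight $(\log|\lambda|,j)$. Weights add under multiplication, and we order them lexicographically. The part of the real sequence $\bm y(t(n))$ of largest weight is itself real and non-zero. Since $q$ is definite, its value under $q$ is a non-zero sequence, and is the part of largest weight of $q(\bm y)=c$. So the largest weight is $(0,0)$. The same argument applies to the smallest weight. Thus every $a\in B$ has $j=0$ and $|\lambda|=1$, and complex conjugation gives $B=-B$.

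Write $B\setminus\{0\}=B_+\sqcup(-B_+)$ and $h=\rk B\ge r-1$. Differentiating $q(\bm y)=c$ shows that
\[\mu^-(t):=\bigl(t^a\beta(\bm v_a,\bm y)-t^{-a}\beta(\bm v_{-a},\bm y)\bigr)_{a\in B_+}\]
lies in the space of linear relations among the elements of $B_+$. That space has dimension $|B_+|-h$.

The fibres of $\mu^-$ satisfy $(*)$. Indeed, let $a\ne0$, and suppose that $\|\bm y\|\to\infty$, that $\beta(\bm v_a,\bm y)/\|\bm y\|$ has a non-zero limit, and that $|t^a|\to\infty$. Then $|t^a\beta(\bm v_a,\bm y)|/\|\bm y\|\to\infty$, whereas $t^{-a}\beta(\bm v_{-a},\bm y)/\|\bm y\|\to0$. So the difference of the two terms is not constant.

As before, Lemma~\ref{lem:infinity} gives $r-1\le|B_+|-h+\lfloor r/2\rfloor$. Therefore
\[|B\setminus\{0\}|-h=2|B_+|-h\ \ge\ h+2\lceil r/2\rceil-2\ \ge\ 2r-3 .\]
Cardinality minus rank does not decrease when a set of vectors is enlarged. Hence $N\ge|A\setminus\{0\}|\ge\rk A+2r-3\ge d+2r-4$.
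\end{proof}

\section{Arbitrary Polynomial Equations: Strong Synthesis}\label{sec:strong}

We now allow any number of equations of any degree, and return to loops with exactly $d$ variables.

\begin{theorem}[Strong Synthesis over $\QQ$]\label{thm:strong}
Given polynomials in $\QQ[x_1,\dots,x_d]$ with zero set $V\subseteq\CC^d$, one can decide whether some rational linear loop with $d$ variables is dense in $V$, and compute one if so. The same holds for affine loops.
\end{theorem}

The affine case is the linear case for $\{1\}\times V$. If $V$ is finite, its points must be rational. There are then finitely many candidate state sequences, and each gives a linear system for $M$. So let $V$ be infinite. We reduce the problem to finitely many instances of the following result.

\begin{theorem}[Sarkisyan]\label{thm:torsor}
Let $H$ be a connected linear algebraic group over $\QQ$, and let $Y$ be an $H$-torsor, that is, a $\QQ$-variety with a simply transitive action of $H$ defined over $\QQ$. Given $H$, $Y$ and the action, it is decidable whether $Y(\QQ)\neq\emptyset$.
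\end{theorem}

In more detail, an algebraic point of $Y$ yields an explicit Galois $1$-cocycle with values in $H$, which is cohomologically trivial exactly when $Y(\QQ)\ne\emptyset$. Sarkisyan~\cite{Sark} proves that it is decidable whether two such cocycles are cohomologous. He assumes the Hasse principle for the simply connected cover of the semisimple quotient of $H$. That principle holds for all simply connected groups, by work of Kneser, Harder and Chernousov~\cite[Theorem~6.6]{PR}.

All other operations on varieties below are effective by elimination theory and factorisation over number fields.

\subsection{Isolated Points}
Let $V_+$ be the union of the positive-dimensional components of $V$, and let $W$ be its linear span. Both are defined over $\QQ$.

\begin{lemma}\label{lem:isolated}
A linear loop dense in $V$ exists if and only if the isolated points of $V$ are rational and linearly independent modulo $W$, and some loop on $W$ with an invertible matrix is dense in $V_+$.
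\end{lemma}
\begin{proof}
Let $\langle M,\bm s\rangle$ be dense in $V$, and let $e$ be the multiplicity of the root $0$ in the minimal polynomial of $\bm s$ under $M$. Then $M$ is invertible on the span $W'$ of $\{M^n\bm s:n\ge e\}$, and $\bm s,\dots,M^{e-1}\bm s$ are independent modulo $W'$. The closure of $\{M^n\bm s:n\ge e\}$ is the closure of an infinite orbit of an algebraic group, so it has no isolated points. Hence it equals $V_+$. It follows that $W'=W$ and that the isolated points are $\bm s,\dots,M^{e-1}\bm s$.

Conversely, let $\bm s_0,\dots,\bm s_{e-1}$ be the isolated points, and let $\langle M',\bm s_e\rangle$ be the loop on $W$. Extend $M'$ linearly so that $\bm s_i\mapsto\bm s_{i+1}$ for $i<e$, and start at $\bm s_0$.
\end{proof}

From now on we assume that $V$ spans $\CC^d$ and has no isolated points, and we look for a loop with an invertible matrix.

\subsection{The Symmetry Group}
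Let $G=\{g\in\GL_d(\CC):gV=V\}$. This is an algebraic group over $\QQ$. Its identity component $G^\circ$ preserves each irreducible component of $V$. Fix one such component $V_1$.

Call $g\in G$ \emph{regular} if it has $d$ distinct eigenvalues. Its centraliser $D_g$ in $\GL_d$ is then the group of matrices that are diagonal in its eigenbasis, and $T_g=(G\cap D_g)^\circ$ is a torus. Call a regular $g$ \emph{suitable} if it permutes the components of $V$ transitively and $\dim T_g=\dim V$. Put
\[O_g=\{\bm v\in V_1:\det(\bm v,g\bm v,\dots,g^{d-1}\bm v)\ne0\}.\]
This is the set of points of $V_1$ with no zero coordinate in the eigenbasis of $g$.

\begin{lemma}\label{lem:torsor}
If $g$ is suitable, then $O_g$ is open and dense in $V_1$, and $T_g$ acts simply transitively on it.
\end{lemma}
\begin{proof}
A coordinate hyperplane of the eigenbasis is $g$-stable. If it contained $V_1$, it would contain $V$, which spans $\CC^d$. As $V_1$ is irreducible, the open set $O_g$ is non-empty. The torus $T_g$ acts freely on it. So every orbit has dimension $\dim V=\dim V_1$ and is open. By irreducibility there is only one orbit.
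\end{proof}

The next lemma disposes of Jordan blocks.

\begin{lemma}\label{lem:jordan}
If $M$ is invertible and $\langle M,\bm s\rangle$ is dense in $V$, then $M\in G$, and the coset $MG^\circ$ contains a suitable element.
\end{lemma}
\begin{proof}
We have $MV\subseteq V$. The descending chain $M^nV$ stabilises, so $MV=V$. The images under powers of $M$ of a component that contains $\bm s$ cover the orbit, and hence cover $V$. So $M$ permutes the components transitively, and so does every element of $MG^\circ$.

Let $\lambda_i$ be the distinct eigenvalues of $M$, with multiplicities $d_i$. The $d$ coordinate sequences of $M^n\bm s$ are linearly independent, because $V$ spans $\CC^d$. So in a suitable complex basis
\[M^n\bm s=(n^j\lambda_i^n)_{i,\ 0\le j<d_i}.\]
In this basis the semisimple part of $M$ is $M_s=\diag(\lambda_i)_{i,j}$. Let $H$ be the closure of the group generated by $M_s$, and let $S=\{\diag(\tau^j)_{i,j}:\tau\in\CC^*\}$.

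For a polynomial $f$, expand $f((\tau^jz_i)_{i,j})=\sum_l\tau^lf_l(\bm z)$. The sequences $n^l\lambda^n$ are linearly independent. Hence $f$ vanishes on the orbit if and only if every $f_l$ vanishes at $(\lambda_i^n)_i$ for all $n$. This in turn says that $f$ vanishes on $HS\bm1$, where $\bm1=(1,\dots,1)$. So $V=\overline{HS\bm1}$, and $HS\subseteq G$.

The connected group $S$ lies in $G^\circ$. So does $M_s^{-1}M$, being a unipotent element of $G$ in characteristic zero. For generic $\tau$, the matrix $g=\diag(\lambda_i\tau^j)$ is therefore a regular element of $MG^\circ$. The group $G\cap D_g$ contains $HS$, and its orbit through $\bm1$ is free and lies in $V$. Hence $\dim T_g=\dim V$.
\end{proof}

\begin{lemma}\label{lem:conj}
If a connected component $C$ of $G$ contains a suitable element, then all regular elements of $C$ are suitable.
\end{lemma}
\begin{proof}
Let $g\in C$ be regular, and consider the map $G^\circ\times T_g\to C$, $(h,t)\mapsto hgth^{-1}$. After translation by $g^{-1}$, its differential at $(1,1)$ is
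\[(\xi,\eta)\mapsto(\Ad g^{-1}-1)\xi+\eta .\]
The operator $\Ad g$ is diagonalisable on $\Lie G$, with fixed space $\Lie T_g$. So the differential is surjective, and the image of the map contains a dense open subset of $C$.

Let $g'\in C$ also be regular. The two images meet the open set of regular elements in a common point. So some regular $gt$ is $G^\circ$-conjugate to some regular $g't'$. These elements have centralisers $D_g$ and $D_{g'}$ in $\GL_d$. Hence $T_g$ and $T_{g'}$ are conjugate. Finally, $g$ and $g'$ induce the same permutation of the components of $V$.
\end{proof}

\subsection{The Procedure}
\begin{proof}[Proof of Theorem~\ref{thm:strong}]
After the reduction of Lemma~\ref{lem:isolated}, proceed as follows.
\begin{enumerate}
\item If some irreducible component of $V$ is not defined over $\QQ$, return \textsc{no loop}.
\item Compute $G$. For each connected component $C$ of $G$ that is defined over $\QQ$ and contains regular elements, do the following.
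\begin{enumerate}
\item Use Theorem~\ref{thm:torsor} to test whether the $G^\circ$-torsor $C$ has a rational point. If not, discard $C$.
\item Find a regular $g\in C(\QQ)$ by enumeration. If $g$ is not suitable, discard $C$.
\item Use Theorem~\ref{thm:torsor} to test whether the $T_g$-torsor $O_g$ has a rational point. If not, discard $C$.
\item Find $\bm s\in O_g(\QQ)$, compute $t\in T_g(\QQ)$ by Lemma~\ref{lem:generic}, and return $\langle gt,\bm s\rangle$.
\end{enumerate}
\item If every $C$ is discarded, return \textsc{no loop}.
\end{enumerate}
The enumeration in step~2(b) terminates, because $C(\QQ)$ is a coset of $G^\circ(\QQ)$ and so is dense in $C$. In step~2(c), both $T_g$ and $O_g$ are defined over $\QQ$, and Lemma~\ref{lem:torsor} shows that $O_g$ is a torsor.

Suppose that a loop is returned. Its orbit lies in $V$, since $gt\in G$. The closure of the powers of $gt$ is a group that contains $T_g$, and hence also $g$. So the orbit closure contains $\overline{T_g\bm s}=V_1$ and all images of $V_1$ under powers of $g$. It therefore equals $V$.

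Conversely, suppose that a rational loop $\langle M,\bm s\rangle$ with $M$ invertible is dense in $V$. Rational points are then dense in each component of $V$, so step~1 is passed. The component $C=MG^\circ$ contains the rational point $M$, and by Lemma~\ref{lem:jordan} it contains a suitable element. By Lemma~\ref{lem:conj}, the element $g$ found for $C$ is suitable. Since $V_1(\QQ)$ is dense in $V_1$, the open set $O_g$ has a rational point. So $C$ is not discarded, and a loop is returned.
\end{proof}

\begin{corollary}\label{cor:curves}
Weak synthesis of rational linear or affine loops is decidable whenever $\dim V\le1$. In particular, it is decidable for every non-zero polynomial in two variables.
\end{corollary}
\begin{proof}
Drop finitely many initial states from a non-trivial loop with orbit in $V$. The orbit closure then becomes a non-empty union of one-dimensional components of $V$, defined over $\QQ$. Apply Theorem~\ref{thm:strong} to each of the finitely many such unions.
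\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{Related Work}
\paragraph{Loop Synthesis.}
Humenberger et al.~\cite{HABK} translate synthesis into non-linear constraint solving. Bayarmagnai et al.~\cite{BMP} compute equations for the polynomial loops of a given shape that satisfy an invariant. Kenison et al.~\cite{KKV} synthesise linear loops for pure difference binomials. The closest work to Sections~\ref{sec:linear} and~\ref{sec:dense} is~\cite{HKKV}, from which we take the use of Pell matrices acting on two coordinates at a time.

The closest works to Section~\ref{sec:strong} are~\cite{AKSV}, which decides strong synthesis when a bound on the bit size of the loop is given, and~\cite{AKSVW}, which decides it over $\overline{\QQ}$ and also considers the symmetry group of $V$. Theorem~\ref{thm:strong} needs neither a size bound nor a field extension.

\paragraph{Tori and Rational Points.}
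Galuppi and Stanojkovski~\cite{GSt} showed that the positive-dimensional components of the closure of a cyclic matrix semigroup are toric varieties. This insight underlies Lemmas~\ref{lem:totorus}, \ref{lem:isolated} and~\ref{lem:jordan}. Lemma~\ref{lem:generic} is a variant of the known existence of dense cyclic subgroups in $\QQ$-tori. Lemma~\ref{lem:conj} adapts the classical argument for the conjugacy of Cartan subgroups~\cite{Borel}. Theorem~\ref{thm:torsor} can also be obtained from Sansuc's theorem that the Brauer--Manin obstruction is the only obstruction for such torsors~\cite{Sansuc}, by the search described by Poonen~\cite{Poonen}.

\subsection{Discussion}
\paragraph{Number of loop variables.}
Hitarth et al.\ ask for a bound on the number $N$ of variables of a linear loop satisfying a given polynomial, provided that some such loop exists. We read non-triviality as referring to the original $d$ variables, since otherwise one extra variable that doubles would do. For quadratic equations they give $N\le d+1$. By Theorem~\ref{thm:linear}, the optimal bound is $N=d$ for $d\ge3$ and $N=3$ for $d=2$.

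For arbitrary polynomials there is no bound in terms of $d$ alone. Consider $xy=(x-1)^k$ with $k\ge2$. By Lemma~\ref{lem:toloop}, it has a non-trivial linear loop with $k+1$ variables. Conversely, on a subsequence from Lemma~\ref{lem:totorus}, the equation makes $x$ a unit of the Laurent polynomial ring. So $x=\gamma t^a$, and non-triviality gives $a\ne0$ on some subsequence. There $y=(x-1)^k/x$ involves $k+1$ distinct monomials, so $N\ge k+1$. We do not know whether a bound exists in terms of $d$ and the degree.

\paragraph{Anisotropic forms.}
We have not determined $\nu(P)$ exactly in the second case of Theorem~\ref{thm:dense}. For the unit sphere in $d\ge3$ variables our bounds are $3d-4\le\nu\le4d-4$, while the isotropic central quadrics of the same rank have $\nu=\lceil3d/2\rceil-1$. The difference is arithmetic. Over $\overline{\QQ}$ every form of rank at least two is isotropic, and our proofs give the exact formula without exceptions.

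\paragraph{Beyond quadratic.}
Weak synthesis is at least as hard as Hilbert's tenth problem over $\QQ$~\cite{AKSV}, and a recent preprint shows that problem to be undecidable~\cite{OpenAI}. (None of our proofs uses this.) Strong synthesis is thus decidable where weak synthesis is not. Extending Corollary~\ref{cor:curves} to three variables would decide whether a plane curve has a rational point, as one sees by adding an unconstrained variable. Weak synthesis for cubic equations and strong synthesis over $\ZZ$ are not settled here.

\end{document}
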